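\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\title{A short proof of dispersive decay for magnetic Schr\"odinger operators in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}
\begin{abstract}
We give a short proof of the $L^1\to L^\infty$ decay estimate stated by Beceanu and Kwon for $H=-\Delta+i(A\nabla+\nabla A)+V$ on $\R^3$, with large potentials. At high energy we order the interactions in a Dyson series by a space variable instead of by time. At bounded energy we use Wiener's argument, as for a scalar potential.

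The proof needs three derivatives of $A$, no logarithmic conditions, and a zero-energy assumption on $H$ alone.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setup}
Let $A:\R^3\to\R^3$, $V:\R^3\to\R$, and $H_0=-\Delta$. We study the Hamiltonian $H=H_0+U$, where
$$
U=i(A\nabla+\nabla A)+V=b\cdot\nabla+q,\qquad b=2iA,\quad q=V+i\Div A.
$$
Our standing conditions, in terms of Lebesgue and Lorentz spaces, are
\begin{equation}\label{hyp}
A,\ \nabla A,\ V\in L^{3/2,1},\qquad \nabla^2A,\ \nabla^3A,\ \nabla^2V\in L^1.
\end{equation}
The Sobolev inequalities $\|f\|_3\les\|\nabla^2f\|_1$ and $\|f\|_\infty\les\|\nabla^3f\|_1$, valid for $f\in L^{3/2}$, then give
\begin{equation}\label{bq}
b\in L^{3/2,1}\cap L^\infty\subset L^{3,1},\qquad q\in L^{3/2,1}\cap L^3,\qquad \nabla^2b,\ \nabla^3b,\ \nabla^2q\in L^1.
\end{equation}
Thus the symmetric operator $U$ is bounded from $H^1$ to $L^2$ and compact from $H^2$ to $L^2$. It follows that $H$ is self-adjoint on $H^2$, with essential spectrum $[0,\infty)$. Let $P_{ac}$ be the projection on its absolutely continuous subspace.

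\subsection{Main result}
\begin{theorem}\label{main}
Let $A$ and $V$ satisfy \eqref{hyp}. Suppose either that $H$ has no eigenvalue or resonance at $0$, or that $\|A\|_3+\|V\|_{3/2}$ is sufficiently small. Then
$$
\|e^{itH}P_{ac}f\|_{\infty}\les|t|^{-3/2}\|f\|_{1}.
$$
\end{theorem}

This contains both alternatives of Theorem 1 of Beceanu and Kwon \cite{BecKwo}. Their spaces $X\supset X_0$ and $Y\supset Y_0$ impose \eqref{hyp}, together with logarithmic Kato conditions and $\nabla^3A,\nabla^4A\in L\log L$. Smallness in $X$ and $Y$ implies smallness in our sense. Writing the first-order term in divergence form changes nothing, because $\Div A$ satisfies the conditions on $V$. For large potentials they also assume that $0$ is a regular point for $H_0-U$, and they ask whether this is needed. By Theorem \ref{main} it is not.

The derivative in $U$ causes trouble only at high energy. A wave with frequencies $|p|\sim p_1\sim N$ travels in the $x_1$ direction at speed $\sim N$, and this speed makes up for the derivative. To exploit it, we replace the cutoff $t>0$ in the forward propagator by $x_1>0$, at the cost of a rapidly decreasing error. Each term of the Dyson series then becomes an average of three-dimensional oscillatory integrals with concave phases. The ordering in $x_1$ makes the series converge for potentials of any size. To keep the frequencies in a half-space we remove the high frequencies of the potentials. The part removed is small in $L^1$, so Duhamel's formula absorbs it.

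\subsection{The spectrum}
At zero energy we use only the following condition, which is in force from now on.
\begin{assumption}\label{zero}
The equation $Hu=0$ has no nonzero solution with $u\in L^{3,\infty}\cap L^6$ and $\nabla u\in L^2$.
\end{assumption}
Such a solution is an eigenfunction if it lies in $L^2$, and otherwise it is a resonance as defined in \cite{BecKwo}. It also satisfies
$$
\|\nabla u\|_2^2\le2\|A\|_3\|\nabla u\|_2\|u\|_6+\|V\|_{3/2}\|u\|_6^2\les(\|A\|_3+\|V\|_{3/2})\|\nabla u\|_2^2.
$$
Hence each alternative in Theorem \ref{main} implies Assumption \ref{zero}.

As in \cite{BecKwo}, positive eigenvalues are excluded by the theorem of Koch and Tataru, in its version with gradient potentials. We need the following special case. Apart from textbook facts, it is the only result used without proof.
\begin{theorem}[\cite{KocTat}]\label{kt}
Let $b\in L^{3/2}\cap L^\infty$, $q\in L^{3/2}\cap L^3$, and $E>0$. If $u\in H^2(\R^3)$ and $-\Delta u+b\cdot\nabla u+qu=Eu$, then $u=0$.
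\end{theorem}
We do not need to count the negative eigenvalues or to estimate their eigenfunctions.

\subsection{History of the problem}
For $A=0$ the estimate goes back to Journ\'e, Soffer, and Sogge \cite{JoSoSo}. It was extended to small potentials of Kato type in \cite{RodSch} and to large ones in \cite{BecGol}. With a magnetic potential, earlier results include short-time bounds \cite{Yaj}, Strichartz and smoothing estimates \cite{ErGoSc1,ErGoSc2}, weighted $L^2$ decay \cite{KomKop}, and decay for some scale-invariant potentials \cite{FFFP}.

The closest work is \cite{BecKwo}, and we know of no other treatment of the estimate in this generality. The argument there is a long computation in elliptical coordinates, meant to place $(R_0U)^2$ in a Wiener algebra over all energies, where $R_0=(H_0-\lambda^2)^{-1}$. That intermediate claim appears to need a correction. If $A=\nabla\phi$ with $0\ne\phi\in C_c^\infty$ and $V=0$, then $U=-i[H_0,\phi]$, so $(R_0U)^2=-i[\phi,R_0]U$. The norm of this operator on $L^\infty$ grows linearly in $\lambda$. We use neither this remark nor any result of \cite{BecKwo}.

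Several of our ideas are borrowed. Expanding the potential in characters inside a Duhamel expansion comes from \cite{JoSoSo}. Phases that are sums of square roots occur in the treatment of time-dependent potentials in \cite{RodSch}. The factorial gain for chains that move in one direction is due to Erdo\u gan, Goldberg, and Schlag \cite{ErGoSc1,ErGoSc2}, who used it in weighted $L^2$ spaces. Treating a space variable as time is familiar from local smoothing theory, see for example \cite{IonKen}. At bounded energy we follow Beceanu and Goldberg \cite{BecGol}. Our contribution is the high-energy construction in Section \ref{high} and its use in proving Theorem \ref{main}.

\section{Preliminaries}
\subsection{Definitions and notations}
We write $x=(x_1,x')\in\R\times\R^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norm of an operator from $L^p$ to $L^r$ is $\|\cdot\|_{p\to r}$. Implicit constants may depend on $A$, $V$, and fixed cutoff functions. By taking adjoints, it suffices to estimate $e^{-itH}P_{ac}$ for $t>0$.

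The letter $N$ denotes a power of $2$. Fix a real $\chi\in C_c^\infty((1/3,3))$ such that the functions $\chi_N(E)=\chi(E/N^2)$ add up to $1$ on $(0,\infty)$. Then $\tilde\chi_N=\chi_{N/2}+\chi_N+\chi_{2N}$ equals $1$ on $[N^2/4,4N^2]$.

A dilation conjugates $N^{-2}H$ to the operator of the same form with coefficients $N^{-1}b(x/N)$ and $N^{-2}q(x/N)$. When we \emph{rescale by $N\ge1$}, we keep the names $H$, $U$, $b$, $q$ for the new objects. Uniformly in $N$, they satisfy
\begin{equation}\label{scaled}
\|\nabla^2b\|_1\les1,\qquad \|\nabla^3b\|_1+\|\nabla^2q\|_1+\|b\|_\infty+\|q\|_3\les N^{-1}.
\end{equation}

Kernels will be compared with the weights
$$
\omega(t,x)=\frac{1+|x|}{(1+|t|+|x|)^{5/2}},\qquad w_N(t)=(N^{-2}+t)^{-3/2}.
$$
The triangle inequality gives
\begin{equation}\label{shift}
\omega(t-s,x-y)\le(1+|s|+|y|)^{7/2}\,\omega(t,x).
\end{equation}
For $t>0$ we also have
\begin{equation}\label{sum}
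N^3\omega(N^2t,Nx)\le w_N(t),\qquad \sum_NN^3\omega(N^2t,Nx)\les t^{-3/2}.
\end{equation}
Indeed, the summand is at most $t^{-3/2}[\sigma(N^2t)+\sigma(Nt/|x|)]$, where $\sigma(a)=a^{3/2}(1+a)^{-5/2}$.

\subsection{The free and perturbed resolvent}
Put $r=|x-y|$. For $\im\lambda\ge0$ let $R_0(\lambda)$ be the operator with kernel $e^{i\lambda r}/(4\pi r)$. It equals $(H_0-\lambda^2)^{-1}$ when $\im\lambda>0$. The kernel of $T(\lambda)=UR_0(\lambda)$ has the form
\begin{equation}\label{kernel}
e^{i\lambda r}\big(k_0(x,y)+\lambda k_1(x,y)\big),\qquad k:=|k_0|+|k_1|\le\frac{|b(x)|+|q(x)|}{r}+\frac{|b(x)|}{r^2}.
\end{equation}
By H\"older's inequality in Lorentz spaces and the Hardy--Littlewood--Sobolev inequality, $k$ defines a bounded operator on $L^1$ and on $L^{6/5}$, of norm
$$
\les\|b\|_{L^{3/2,1}}+\|b\|_{L^{3,1}}+\|q\|_{L^{3/2,1}}.
$$
Test functions are dense for these norms. If $b$ and $q$ are test functions, then $\sup_y\int rk\dd x<\infty$. Moreover, $y\mapsto T(\lambda)(\cdot,y)$ is then a continuous map into $L^1\cap L^{6/5}$ that vanishes at infinity, so its range is precompact.

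Approximation now gives three facts for general $b$ and $q$. First, $T(\lambda)$ is compact on $L^1$. Second,
\begin{equation}\label{tail}
\lim_{\delta\to0}\ \sup_y\int k(x,y)\min(1,\delta r)\dd x=0,
\end{equation}
so $T(\lambda)$ is norm-continuous in $\lambda$ as an operator on $L^1$. Third,
\begin{equation}\label{reg}
h\in L^1\ \text{ and }\ (I+T(\lambda))h\in L^{6/5}\quad\Longrightarrow\quad h\in L^{6/5}.
\end{equation}
To see this, split $T(\lambda)=T_1+T_2$, where $T_1$ has test coefficients and $T_2$ has norm at most $1/2$ on both spaces. Then $h=(I+T_2)^{-1}[(I+T(\lambda))h-T_1h]$.

The next proof combines Agmon's argument \cite{Agm} with an $L^2$ bound of Goldberg and Schlag \cite{GolSch}.

\begin{lemma}\label{invert}
For every $\lambda\in\R$ the operator $I+T(\lambda)$ is invertible on $L^1$.
\end{lemma}
\begin{proof}
By compactness it suffices to prove injectivity. Let $h+T(\lambda)h=0$ and $u=R_0(\lambda)h$. By \eqref{reg}, $h\in L^1\cap L^{6/5}$. Therefore $u\in L^{3,\infty}\cap L^6$ and $\nabla u\in L^2+L^6$, with $\nabla u\in L^2$ if $\lambda=0$. Also
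$$
(H_0-\lambda^2)u=h=-Uu.
$$
We must show that $u=0$. For $\lambda=0$ this is Assumption \ref{zero}.

Let $\lambda\ne0$. Both $A|u|^2$ and its divergence $\im(\bar u\,Uu)=-\im(\bar uh)$ are integrable, so the divergence has integral zero. This means that
$$
\iint\frac{\sin\lambda r}{r}\,h(y)\overline{h(x)}\dd x\dd y=0.
$$
For $\epsilon>0$ the resolvent identity now gives
$$
\|R_0(\lambda+i\epsilon)h\|_2^2=\frac{\im\langle R_0(\lambda+i\epsilon)h,h\rangle}{2\lambda\epsilon}
=\iint\frac{(e^{-\epsilon r}-1)\sin\lambda r}{8\pi\lambda\epsilon r}\,h(y)\overline{h(x)}\dd x\dd y\le\frac{\|h\|_1^2}{8\pi|\lambda|}.
$$
By Fatou's lemma $u\in L^2$. Since $h\in L^{6/5}\subset H^{-1}$, the equation yields $u\in H^1$, and then $u\in H^2$. Theorem \ref{kt} shows that $u=0$.
\end{proof}

Consequently $Q(\lambda)=(I+T(\lambda))^{-1}$ exists and is continuous on a neighborhood of $\R$ in the closed upper half-plane. In that neighborhood,
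\begin{equation}\label{res}
(H-\lambda^2)^{-1}f=R_0(\lambda)Q(\lambda)f\qquad(\lambda^2\notin\R,\ f\in C_c^\infty).
\end{equation}
Indeed, the right-hand side $u$ lies in $H^1$ by \eqref{reg} and solves $(H-\lambda^2)u=f$, so it lies in $H^2$.

\subsection{Auxiliary results}
The three lemmas below are of known types, and we include their proofs. For a function $a$ on $\R^3$ define
$$
[a](s)=\int_{\R^2}|\widehat a(s,\xi)|\dd\xi,\qquad\text{where}\quad a(s,x')=\int_{\R^2}e^{ix'\cdot\xi}\,\widehat a(s,\xi)\dd\xi.
$$
The first lemma rests on an inequality of Bourgain and of Pe\l czy\'nski and Wojciechowski, see \cite{PelWoj,Kol}.

\begin{lemma}\label{slice}
Let $a$ be smooth, with $a,\nabla a\in L^{3/2}$ and $\nabla^2a,\nabla^3a\in L^1$. Then
$$
\|[a]\|_{L^1(\R)}\les\|\nabla^2a\|_1,\qquad\|[a]\|_{L^\infty(\R)}\les\|\nabla^3a\|_1.
$$
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{hardy}
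\int_{\R^2}\frac{|\widehat h(\xi)|}{|\xi|}\dd\xi\les\|\nabla h\|_{L^1(\R^2)},\qquad h\in C_c^\infty(\R^2).
\end{equation}
By the layer-cake and coarea formulas, it suffices to bound the left-hand side by $CP$ when $h$ is the indicator of a smooth bounded set of perimeter $P$. The isoperimetric inequality gives $|\widehat h|\les P^2$, so the disk $|\xi|\le1/P$ contributes $O(P)$. Next, $\|h(\cdot+v)-h\|_2^2\le P|v|$. Take $v=(1/\mu,0)$ and $v=(0,1/\mu)$. By Plancherel and Cauchy--Schwarz, the annulus $\mu\le|\xi|\le2\mu$ contributes $O((P/\mu)^{1/2})$. Summing over $\mu=2^j/P$, $j\ge0$, proves \eqref{hardy}.

Let $a$ be a test function. Apply \eqref{hardy} to $\partial_2a(s,\cdot)$ and $\partial_3a(s,\cdot)$ and integrate in $s$ to get the first estimate. The second follows from $[a](s)\le\|[\partial_1a]\|_{L^1(\R)}$. A general $a$ is the limit of its smooth truncations to large balls, whose second and third derivatives converge in $L^1$ by H\"older's inequality.
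\end{proof}

\begin{lemma}\label{phase}
Let $C_0\ge1$ and let $O\subset\R^3$ be open and convex, of volume at most $C_0$. Let $\Phi$ be smooth and real on $O$, with $|\nabla^j\Phi|\le C_0$ for $1\le j\le5$ and $\nabla^2\Phi\le-C_0^{-1}I$. Then for $\alpha\in C_c^\infty(O)$, $z\in\R^3$, and $d\ge0$,
$$
\bigg|\int e^{i(z\cdot\zeta+d\,\Phi(\zeta))}\alpha(\zeta)\dd\zeta\bigg|\les_{C_0}\frac{1+d}{(1+d+|z|)^{5/2}}\,\|\alpha\|_{C^4}.
$$
\end{lemma}
\begin{proof}
Put $s=1+d$, $v=s^{-1/2}(z+d\,\nabla\Phi)$, and $\partial=s^{-1/2}\nabla$. The operator $\langle v\rangle^{-2}(1-iv\cdot\partial)$ fixes the exponential. Since $\partial^jv=O(1)$ for $1\le j\le4$, its coefficients and their $\partial$-derivatives up to order four are $O(\langle v\rangle^{-1})$. Four integrations by parts bound our integral by $C\|\alpha\|_{C^4}\int_O\langle v\rangle^{-4}\dd\zeta$.

If $|z|\ge2C_0s$, then $\langle v\rangle^{-4}\les s^2|z|^{-4}$, which suffices. Otherwise we need $\int_O\langle v\rangle^{-4}\dd\zeta\les s^{-3/2}$. This is trivial for $d\le1$. For $d>1$, concavity shows that $\zeta\mapsto v$ is injective, with Jacobian of size $\gtrsim s^{3/2}$, and we change variables.
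\end{proof}

The last lemma uses exponential weights as in \cite{ComTho}. For related bounds see \cite{JenNak}.

\begin{lemma}\label{cutoff}
For $N\ge1$ and $p\in\{1,\infty\}$ we have $\|\chi_N(H)-\chi_N(H_0)\|_{p\to p}\les N^{-1}$.
\end{lemma}
\begin{proof}
By duality we may take $p=1$. Rescale by $N$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DimSjo} gives
$$
\chi(H)-\chi(H_0)=-\frac1\pi\int_\C\bar\partial\chi^\C(z)\,(H-z)^{-1}U(H_0-z)^{-1}\dd^2z,
$$
where $\chi^\C\in C_c^\infty(\C)$ extends $\chi$ and $|\bar\partial\chi^\C(z)|\les|\im z|^4$. Let $g(x)=(H_0-z)^{-1}(x,y)$. It suffices to prove
$$
\|(H-z)^{-1}Ug\|_1\les N^{-1}|\im z|^{-4}
$$
uniformly in $y$ and in nonreal $z\in\supp\chi^\C$.

Let $\gamma=c|\im z|$, with $c>0$ small. Then $|g|\les e^{-2\gamma r}r^{-1}$ and $|\nabla g|\les e^{-2\gamma r}(r^{-1}+r^{-2})$. By \eqref{scaled},
$$
\|e^{\gamma r}Ug\|_{6/5}\le\|b\|_\infty\|e^{\gamma r}\nabla g\|_{6/5}+\|q\|_3\|e^{\gamma r}g\|_2\les N^{-1}\gamma^{-3/2}.
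$$
For a large constant $C$, the quadratic form of $H+C$ is equivalent to $\|\cdot\|_{H^1}^2$, uniformly in $N$. Hence $(H-z)^{-1}:H^{-1}\to H^1$ has norm $O(|\im z|^{-1})$. If $\varphi=\gamma\min(r,L)$, then $e^\varphi He^{-\varphi}-H:H^1\to H^{-1}$ has norm $O(\gamma)$, uniformly in $L$. For small $c$, a Neumann series therefore bounds $e^\varphi(H-z)^{-1}e^{-\varphi}:H^{-1}\to H^1$ by $O(\gamma^{-1})$. Using $L^{6/5}\subset H^{-1}$ and letting $L\to\infty$, we obtain
\[
\|(H-z)^{-1}Ug\|_1\le\|e^{-\gamma r}\|_2\,\|e^{\gamma r}(H-z)^{-1}Ug\|_2\les\gamma^{-3/2}\cdot\gamma^{-1}\cdot N^{-1}\gamma^{-3/2}.\qedhere
\]
\end{proof}

\section{Proof of the main result}
\subsection{Multilinear estimates and the high-energy parametrix}\label{high}
For $\eta\in C_c^\infty(\{p\in\R^3\mid p_1>0\})$ define the localized free kernel and its forward part by
$$
K_\eta(t,x)=(2\pi)^{-3}\int e^{i(x\cdot p-t|p|^2)}\eta(p)\dd p,\qquad K_\eta^+=\one_{t>0}K_\eta.
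$$
Also let $\Theta(d)=\one_{d>0}+\langle d\rangle^{-2}$.

\begin{proposition}\label{chain}
Let $\eta_0,\ldots,\eta_n$ belong to a fixed finite set $\mathcal F\subset C_c^\infty(\{p_1>0\})$. Let $a_1,\ldots,a_n$ be bounded functions on $\R^3$ with $[a_j]\in L^1(\R)$. Using convolution in $(t,x)\in\R^4$, define
$$
u_0(t,x)=K^+_{\eta_0}(t,x-y),\qquad u_j=K^+_{\eta_j}*(a_ju_{j-1}).
$$
Then, with $C$ depending only on $\mathcal F$,
$$
|u_n(t,x)|\le C^{n+1}\omega(t,x-y)\int_{\R^n}\prod_{j=1}^n[a_j](s_j)\prod_{j=1}^{n-1}\Theta(s_{j+1}-s_j)\dd s.
$$
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to a convolution.} By translation we may take $y=0$. The integral defining $u_n$ converges absolutely, because all times lie in $[0,t]$ and $K_\eta(t,\cdot)$ is a Schwartz function, locally uniformly in $t$. Freeze the first coordinate $s_j$ of the point where $a_j$ is evaluated. Put $s_0=0$, $s_{n+1}=x_1$, and $d_j=s_{j+1}-s_j$.

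Expand each $a_j(s_j,\cdot)$ in characters $e^{ix'\cdot\xi_j}$, with total mass $[a_j](s_j)$. Multiplication by a character distributes over convolution. For fixed $s_j$ and $\xi_j$ we are therefore left with the convolution, in $(t,x')\in\R^3$, of the functions
$$
h_j(t,x')=e^{ix'\cdot\theta_j}K^+_{\eta_j}(t,d_j,x'),\qquad\theta_j=\xi_{j+1}+\cdots+\xi_n,\quad 0\le j\le n.
$$
Since $\Theta\le2$, it suffices to show that, for arbitrary $d_j\in\R$ and $\theta_j\in\R^2$,
\begin{equation}\label{conv}
|h_0*\cdots*h_n|(t,x')\le C^{n+1}\,\omega\Big(t,\sum_{j=0}^nd_j,x'\Big)\prod_{j=0}^n\Theta(d_j).
\end{equation}

\emph{Step 2: from time ordering to space ordering.} Write
\begin{equation}\label{swap}
K^+_\eta=\one_{x_1>0}K_\eta+e_\eta,\qquad e_\eta=(\one_{t>0}-\one_{x_1>0})K_\eta.
\end{equation}
On the support of $e_\eta$ we have $tx_1\le0$. For $p\in\supp\eta$ this gives $|x_1-2tp_1|\gtrsim|t|$, and hence $|x-2tp|\gtrsim|t|+|x|$. Integration by parts in $p$ yields
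\begin{equation}\label{rapid}
|e_\eta(t,x)|\les(1+|t|+|x|)^{-9}.
\end{equation}
Split every $h_j$ according to \eqref{swap} and expand the convolution. Consider one term, and let $J$ be the set of indices at which the first summand is chosen. We may assume that $d_j>0$ for $j\in J$, since otherwise the term vanishes.

\emph{Step 3: the factors in $J$.} Suppose that $J\ne\emptyset$. Change variables to $\tau=|p|^2$ and $\xi=p'$, so that $p_1=\kappa(\tau,\xi):=\sqrt{\tau-|\xi|^2}$. Then
$$
K_\eta(t,x)=(2\pi)^{-3}\int e^{i(x'\cdot\xi-t\tau+x_1\kappa(\tau,\xi))}\beta_\eta(\tau,\xi)\dd\tau\dd\xi,\qquad\beta_\eta=\frac{\eta(\kappa,\xi)}{2\kappa}.
$$
For some $c>0$, all $\beta_\eta$ with $\eta\in\mathcal F$ are test functions on the bounded convex set $O_0=\{|\xi|^2+c<\tau<1/c\}$. On this set $\kappa$ has bounded derivatives. It is also uniformly concave there, since its second derivative in the direction $(\dot\tau,\dot\xi)$ is
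$$
-\frac{|\dot\xi|^2}{\kappa}-\frac{(\dot\tau-2\xi\cdot\dot\xi)^2}{4\kappa^3}.
$$
Put $d=\sum_{j\in J}d_j$. The convolution of the factors indexed by $J$ equals
$$
(2\pi)^{-3}\int e^{i(x'\cdot\xi-t\tau+d\,\Phi)}\alpha\dd\tau\dd\xi,\qquad
\Phi=\sum_{j\in J}\frac{d_j}{d}\,\kappa(\tau,\xi-\theta_j),\quad\alpha=\prod_{j\in J}\beta_{\eta_j}(\tau,\xi-\theta_j).
$$
Here $\alpha$ is a test function on the convex set $O=\bigcap_{j\in J}(O_0+(0,\theta_j))$, and $\|\alpha\|_{C^4}\le C^{|J|}$. The phase $\Phi$ is a convex combination of translates of $\kappa$. It thus satisfies the conditions of Lemma \ref{phase} on $O$, with $C_0$ depending only on $\mathcal F$. The convolution is therefore bounded by $C^{|J|}\omega(t,d,x')$.

\emph{Step 4: the other factors.} By \eqref{shift} and \eqref{rapid}, for every $d\in\R$,
$$
|e_\eta(\cdot,d_j,\cdot)|*\omega(\cdot,d,\cdot)\le C\langle d_j\rangle^{-2}\,\omega(\cdot,d+d_j,\cdot).
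$$
Apply this once for each $j\notin J$. If $J$ is empty, start from $|e_\eta(\cdot,d_0,\cdot)|\le C\langle d_0\rangle^{-2}\omega(\cdot,d_0,\cdot)$. In either case the term is at most
$$
C^{n+1}\,\omega\Big(t,\sum_{j=0}^nd_j,x'\Big)\prod_{j\in J}\one_{d_j>0}\prod_{j\notin J}\langle d_j\rangle^{-2}.
$$
Summing over $J$ gives \eqref{conv}.
\end{proof}

\begin{proposition}\label{parametrix}
There is $N_0$ such that, for $N\ge N_0$ and $t\ge0$,
\begin{equation}\label{duhamel}
e^{-itH}\chi_N(H_0)=G_N(t)-i\int_0^te^{-i(t-s)H}F_N(s)\dd s.
\end{equation}
Here $G_N$ and $F_N$ are continuous families of bounded operators on $L^2$, $\tilde\chi_N(H_0)G_N=G_N$, and, uniformly in $N$,
\begin{equation}\label{GF}
|G_N(t)(x,y)|\les N^3\omega(N^2t,N(x-y)),\qquad\|F_N(t)\|_{1\to1}\les N^{-2}w_N(t).
\end{equation}
\end{proposition}
\begin{proof}
Rescale by $N$. Then the cutoff becomes $\chi(H_0)$, and the required bounds become
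\begin{equation}\label{GF1}
|G(t)(x,y)|\les\omega(t,x-y),\qquad\|F(t)\|_{1\to1}\les N^{-1}(1+t)^{-3/2}.
\end{equation}
The operators $G_N(t)$ and $F_N(t)$ are the conjugates of $G(N^2t)$ and $N^2F(N^2t)$ by the dilation.

Split $\chi(|p|^2)$ into six smooth pieces, each supported in one of the sets $\{1/3\le|p|^2\le3,\ \pm p_l\ge1/4\}$. It suffices to treat one piece $\psi$, and by symmetry we may assume $p_1\ge1/4$ on its support. Fix $\eta\in C_c^\infty(\{p_1>0,\ 1/4<|p|^2<4\})$ equal to $1$ within distance $1/20$ of $\supp\psi$.

\emph{Step 1: the series.} Let $m\ge1$ be an integer, to be chosen below, and put
$$
\mu_j=\frac{2^{-\lceil j/m\rceil}}{20m},\qquad\text{so that}\quad\sum_{j\ge1}\mu_j=\frac1{20}.
$$
This sequence is constant on consecutive blocks of length $m$. Fix $\phi\in C_c^\infty(\{|p|<1\})$ equal to $1$ near $0$, and set
$$
b_j=\phi(-i\nabla/\mu_j)b,\qquad q_j=\phi(-i\nabla/\mu_j)q,\qquad U_j=b_j\cdot\nabla+q_j.
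$$
The kernel of $\phi(-i\nabla)$ has integral $1$, and its moments of positive order vanish. Taylor's formula and \eqref{scaled} thus give
\begin{equation}\label{removed}
\|b-b_j\|_1+\|q-q_j\|_1\les\mu_j^{-3}\|\nabla^3b\|_1+\mu_j^{-2}\|\nabla^2q\|_1\les N^{-1}\mu_j^{-3}.
\end{equation}
Define a Dyson series that uses $U_n$ at the $n$th interaction:
$$
D_0(t)=e^{-itH_0}\psi(-i\nabla),\qquad D_n(t)=-i\int_0^te^{-i(t-s)H_0}U_nD_{n-1}(s)\dd s.
$$
The operator $U_j$ moves frequencies by at most $\mu_j$. All frequencies therefore stay in the set where $\eta=1$, and we may insert $\eta(-i\nabla)$ next to each free propagator. In particular $\|D_n(t)\|_{L^2\to H^2}\le C^{n+1}t^n/n!$, so we may define
$$
G=\sum_{n\ge0}D_n,\qquad F=\sum_{n\ge0}(U-U_{n+1})D_n.
$$
These satisfy $(i\partial_t-H)G=-F$, $G(0)=\psi(-i\nabla)$, and $\tilde\chi_1(H_0)G=G$. After adding the six pieces, Duhamel's formula gives \eqref{duhamel}.

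\emph{Step 2: the bounds.} Let $f_j$ be the sum of $[a]$ over the four scalar coefficients $a$ of $U_j$. Note that $\|\nabla^3q_j\|_1\les\|\nabla^2q\|_1$, because $\mu_j\le1$. By Lemma \ref{slice} and \eqref{scaled}, uniformly in $j$, $m$, and $N$,
$$
\|f_j\|_1\les1,\qquad\|f_j\|_\infty\les N^{-1}.
$$
Absorb each derivative into the free propagator on its right. Up to factors of modulus one, the kernels of $D_n$ and $\partial_lD_n$ are then sums of $4^n$ expressions as in Proposition \ref{chain}, with $\mathcal F=\{\psi,\eta,ip_l\psi,ip_l\eta\mid l=1,2,3\}$. Hence
$$
|D_n(t)(x,y)|+|\nabla_xD_n(t)(x,y)|\le C^{n+1}\omega(t,x-y)\int_{\R^n}\prod_{j=1}^nf_j(s_j)\prod_{j=1}^{n-1}\Theta(s_{j+1}-s_j)\dd s.
$$
Use $\Theta\le2$ for the factors that join different blocks, so that the integral splits into a product over blocks. Within a block all $f_j$ equal one function $f$. For a complete block,
$$
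\prod_{j=1}^{m-1}\Theta(s_{j+1}-s_j)\le\one_{s_1<\cdots<s_m}+2^m\sum_{j=1}^{m-1}\langle s_{j+1}-s_j\rangle^{-2},
$$
so it contributes at most
$$
\frac{\|f\|_1^m}{m!}+\pi m2^m\|f\|_\infty\|f\|_1^{m-1}\le C^m\Big(\frac1{m!}+\frac1N\Big).
$$
A final block of length $l<m$ contributes at most $C^l$. Thus, with $C_1\ge1$ independent of $m$, $n$, and $N$,
$$
|D_n(t)(x,y)|+|\nabla_xD_n(t)(x,y)|\le C_1^{n+1}\Big(\frac1{m!}+\frac1N\Big)^{\lfloor n/m\rfloor}\omega(t,x-y).
$$
Now fix $m$, and then $N_0$, so that $C_1^m(1/m!+1/N_0)\le1/16$. For $N\ge N_0$ the right-hand side is at most $C_1^m16^{-\lfloor n/m\rfloor}\omega(t,x-y)$. Summing in $n$ proves the first bound in \eqref{GF1}. Finally, $\mu_{n+1}^{-3}\les8^{\lfloor n/m\rfloor}$ and $\omega\le(1+t)^{-3/2}$, so \eqref{removed} gives
\[
\|F(t)\|_{1\to1}\les\sum_{n\ge0}N^{-1}8^{\lfloor n/m\rfloor}16^{-\lfloor n/m\rfloor}(1+t)^{-3/2}\les N^{-1}(1+t)^{-3/2}.\qedhere
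\]
\end{proof}

\subsection{Wiener's argument and the proof of the main result}
Let $\W$ be the Banach algebra of functions $h(\lambda)=\int_\R e^{i\lambda s}\nu(s)\dd s$ with $\nu\in L^1(\R)$, normed by $\|h\|_\W=\|\nu\|_1$. It contains $C_c^\infty(\R)$. Translations, dilations, and multiplication by $e^{i\lambda r}$ preserve its norm. On a bounded set of energies the factor $\lambda$ in \eqref{kernel} is harmless, and we only need the local step of the proof in \cite{BecGol}.

\begin{proposition}\label{low}
We have $P_{ac}=\one_{(0,\infty)}(H)$. For every $\zeta\in C_c^\infty(\R)$ and $t>0$,
$$
\|e^{-itH}\zeta(H)P_{ac}\|_{1\to\infty}\les_\zeta t^{-3/2}.
$$
\end{proposition}
\begin{proof}
Let $f,g\in C_c^\infty(\R^3)$ and $\mathcal X=L^1(\R^3;\W)$. We first claim that
\begin{equation}\label{wiener}
\|\theta(\lambda)Q(\lambda)f\|_{\mathcal X}\les_\theta\|f\|_1\qquad\text{for every }\theta\in C_c^\infty(\R).
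\end{equation}
Fix $\lambda_0\in\R$ and a test function $\phi$ equal to $1$ on $[-1,1]$. Let $\phi_\delta(\lambda)=\phi((\lambda-\lambda_0)/\delta)$. By scaling,
$$
\|\phi_\delta(\lambda)(e^{i\lambda r}-e^{i\lambda_0r})\|_\W\les\min(1,\delta r),\qquad\|\phi_\delta(\lambda)(\lambda-\lambda_0)\|_\W\les\delta.
$$
By \eqref{kernel} and \eqref{tail}, the norm on $\mathcal X$ of $B_\delta=\phi_\delta(\lambda)(T(\lambda)-T(\lambda_0))$ tends to $0$ with $\delta$. The fixed operator $Q(\lambda_0)$ is bounded on $\mathcal X\cong L^1(\R;L^1(\R^3))$. Hence, for small $\delta$ and $\theta$ supported in $|\lambda-\lambda_0|\le\delta$, the series
$$
\theta(\lambda)Q(\lambda)f=\sum_{n\ge0}\big(-Q(\lambda_0)B_\delta\big)^n\,\theta(\lambda)Q(\lambda_0)f
$$
converges in $\mathcal X$. A finite partition of unity proves \eqref{wiener}.

The function $\rho(\lambda)=\langle R_0(\lambda)Q(\lambda)f,g\rangle$ is continuous up to the real axis. Near that axis, for $\lambda^2\notin\R$, it equals $\langle(H-\lambda^2)^{-1}f,g\rangle$ by \eqref{res}. Its derivative there is $2\lambda\langle(H-\lambda^2)^{-1}f,(H-\bar\lambda^2)^{-1}g\rangle$. Apply \eqref{res} to both entries and use $2\lambda R_0(\lambda)^2=\partial_\lambda R_0(\lambda)$ to obtain
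$$
\rho'(\lambda)=\frac i{4\pi}\iint e^{i\lambda|x-y|}\,(Q(\lambda)f)(y)\,\overline{(Q(-\bar\lambda)g)(x)}\dd x\dd y.
$$
The right-hand side is also continuous up to the real axis. So $\rho\in C^1(\R)$, and the formula holds on $\R$. By \eqref{wiener},
\begin{equation}\label{rho}
\|\theta\rho'\|_\W\les_\theta\|f\|_1\|g\|_1\qquad\text{for every }\theta\in C_c^\infty(\R).
\end{equation}

Since $\rho$ has continuous boundary values, Stone's formula shows that the spectrum in $(0,\infty)$ is purely absolutely continuous. The spectrum in $(-\infty,0]$ is countable, so $P_{ac}=\one_{(0,\infty)}(H)$. Put $h(\lambda)=\zeta(\lambda^2)(\rho(\lambda)-\rho(0))$. Stone's formula and an integration by parts give
$$
\langle e^{-itH}\zeta(H)P_{ac}f,g\rangle=\frac1{\pi i}\int_\R e^{-it\lambda^2}h(\lambda)\lambda\dd\lambda=-\frac1{2\pi t}\int_\R e^{-it\lambda^2}h'(\lambda)\dd\lambda,
$$
where the term with $\rho(0)$ integrates to zero by parity. The Fourier transform of $e^{-it\lambda^2}$ has size $Ct^{-1/2}$, so this expression is $O(t^{-3/2}\|h'\|_\W)$. If $\theta=1$ on a large enough interval centered at $0$, then
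$$
h'(\lambda)=\zeta(\lambda^2)(\theta\rho')(\lambda)+2\lambda^2\zeta'(\lambda^2)\int_0^1(\theta\rho')(s\lambda)\dd s.
$$
By \eqref{rho} and dilation invariance, $\|h'\|_\W\les\|f\|_1\|g\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_N(t)=e^{-itH}\chi_N(H)$ and $\tilde S_N=S_{N/2}+S_N+S_{2N}$. Take $N_0\ge2$ as in Proposition \ref{parametrix} and let $N\ge N_0$. Apply $\tilde\chi_N(H)$ to \eqref{duhamel}. Since $S_N=\tilde S_N\chi_N(H)$ and $G_N=\tilde\chi_N(H_0)G_N$, we get
\begin{equation}\label{identity}
\begin{aligned}
S_N(t)-G_N(t)={}&\tilde S_N(t)\big(\chi_N(H)-\chi_N(H_0)\big)+\big(\tilde\chi_N(H)-\tilde\chi_N(H_0)\big)G_N(t)\\
&-i\int_0^t\tilde S_N(t-s)F_N(s)\dd s.
\end{aligned}
\end{equation}

Fix $t_*<\infty$, and for $N\ge1$ set
$$
M_N=\sup_{0\le t\le t_*}w_N(t)^{-1}\|S_N(t)\|_{1\to\infty}.
$$
The operator $(H+i)^{-1}$ maps $L^2$ to $H^2\subset L^\infty$, and its adjoint maps $L^1$ to $L^2$. Therefore
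\begin{equation}\label{crude}
\|S_N(t)\|_{1\to\infty}\les\|(H^2+1)\chi_N(H)\|_{2\to2}\les N^4,
\end{equation}
and $M_N\les_{t_*}N^4$.

Estimate \eqref{identity} by Lemma \ref{cutoff}, the bounds \eqref{GF} and \eqref{sum}, and the elementary inequality $\int_0^tw_N(t-s)w_N(s)\dd s\les Nw_N(t)$. For $t\le t_*$ and $N\ge N_0$, this gives
\begin{equation}\label{error}
\|S_N(t)-G_N(t)\|_{1\to\infty}\les N^{-1}w_N(t)\,(1+M_{N/2}+M_N+M_{2N}).
\end{equation}
Consequently, with $C$ independent of $N$ and $t_*$,
\begin{equation}\label{recursion}
M_N\le C+CN^{-1}(M_{N/2}+M_N+M_{2N}),\qquad N\ge N_0.
\end{equation}
Each use of \eqref{recursion} lowers the exponent in the bound $M_N\les_{t_*}N^4$ by one. After four uses we see that $\sup_NM_N<\infty$. Enlarge $N_0$ so that $3C/N_0\le1/2$, and let $M=\sup_{N\ge N_0}M_N$. Then \eqref{recursion} gives
$$
M\le C+\tfrac12(M+M_{N_0/2}).
$$
By Proposition \ref{low} and \eqref{crude}, $M_{N_0/2}$ is bounded independently of $t_*$. Hence so is $M$, and \eqref{error} becomes
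$$
\|S_N(t)-G_N(t)\|_{1\to\infty}\les N^{-1}t^{-3/2}\qquad(t>0,\ N\ge N_0).
$$

Choose $\zeta\in C_c^\infty(\R)$ with $\zeta+\sum_{N\ge N_0}\chi_N=1$ on $[0,\infty)$. Then, strongly in $L^2$,
$$
e^{-itH}P_{ac}=e^{-itH}\zeta(H)P_{ac}+\sum_{N\ge N_0}\Big(G_N(t)+\big(S_N(t)-G_N(t)\big)\Big).
$$
The first term is $O(t^{-3/2})$ from $L^1$ to $L^\infty$ by Proposition \ref{low}. By \eqref{GF} and \eqref{sum}, $\sum_N|G_N(t)(x,y)|\les t^{-3/2}$. The remaining terms contribute at most $C\sum_{N\ge N_0}N^{-1}t^{-3/2}\les t^{-3/2}$, since $N$ is dyadic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agm} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.
\bibitem{BecGol} M. Beceanu, M. Goldberg, \emph{Schr\"odinger dispersive estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314 (2012), 471--481.
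\bibitem{BecKwo} M. Beceanu, H.-K. Kwon, \emph{Decay estimates for Schr\"odinger's equation with magnetic potentials in three dimensions}, arXiv:2411.11787.
\bibitem{ComTho} J.-M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{DimSjo} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{ErGoSc1} M. B. Erdo\u gan, M. Goldberg, W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with large magnetic potentials in $\R^3$}, J. Eur. Math. Soc. 10 (2008), 507--531.
\bibitem{ErGoSc2} M. B. Erdo\u gan, M. Goldberg, W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009), 687--722.
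\bibitem{FFFP} L. Fanelli, V. Felli, M. A. Fontelos, A. Primo, \emph{Time decay of scaling critical electromagnetic Schr\"odinger flows}, Comm. Math. Phys. 324 (2013), 1033--1067.
\bibitem{GolSch} M. Goldberg, W. Schlag, \emph{A limiting absorption principle for the three-dimensional Schr\"odinger equation with $L^p$ potentials}, Int. Math. Res. Not. 2004, no. 75, 4049--4071.
\bibitem{IonKen} A. D. Ionescu, C. E. Kenig, \emph{Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions $d\ge3$}, Comm. Math. Phys. 271 (2007), 523--559.
\bibitem{JenNak} A. Jensen, S. Nakamura, \emph{$L^p$-mapping properties of functions of Schr\"odinger operators and their applications to scattering theory}, J. Math. Soc. Japan 47 (1995), 253--273.
\bibitem{JoSoSo} J.-L. Journ\'e, A. Soffer, C. D. Sogge, \emph{Decay estimates for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991), 573--604.
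\bibitem{KocTat} H. Koch, D. Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006), 419--449.
\bibitem{Kol} V. I. Kolyada, \emph{Estimates of Fourier transforms in Sobolev spaces}, Studia Math. 125 (1997), 67--74.
\bibitem{KomKop} A. I. Komech, E. A. Kopylova, \emph{Weighted decay for magnetic Schr\"odinger equation}, arXiv:1204.1731.
\bibitem{PelWoj} A. Pe\l czy\'nski, M. Wojciechowski, \emph{Molecular decompositions and embedding theorems for vector-valued Sobolev spaces with gradient norm}, Studia Math. 107 (1993), 61--100.
\bibitem{RodSch} I. Rodnianski, W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004), 451--513.
\bibitem{Yaj} K. Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. 56 (1991), 29--76.
\end{thebibliography}
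\end{document}
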